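\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Null}{Null}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
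\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Generic bases for cluster algebras by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamondon's theorem on the generic values of the cluster character, with coefficients. These values lie in the upper cluster algebra, they are linearly independent in the full rank case, and they recover the generic basis of Geiss--Leclerc--Schr\"oer. We also reprove their invariance under mutation and the parametrization of strongly reduced components by indices. The latter comes from computing the dimension of one variety in two ways.
\end{abstract}

\maketitle

\tableofcontents

%---------------------------------------------------------------
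\section{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ02} are expected to carry natural bases containing the cluster monomials. One way to look for such a basis is to evaluate a cluster character at a general point of a family of representations. This was proposed by G.~Dupont \cite{Dupont1,Dupont2}. C.~Geiss, B.~Leclerc and J.~Schr\"oer \cite{GLS} obtained bases of this kind for the cluster algebras coming from unipotent cells, by singling out the \emph{strongly reduced} components of varieties of representations. P.-G.~Plamondon \cite{P13} then showed that the same functions are parametrized by indices in the cluster category and do not depend on the initial seed. F.~Qin \cite{Qin} has since proved that they form a basis of many upper cluster algebras. Our purpose is to give a simpler proof of the results of \cite{P13}.

Let $(Q,F)$ be an ice quiver without loops or $2$-cycles, with vertices $1,\dots,n$, of which $m+1,\dots,n$ are frozen. Let $W$ be a non-degenerate potential on $Q$ whose Jacobian algebra is finite-dimensional. C.~Amiot's cluster category $\cC$ of $(Q,W)$ has a canonical cluster-tilting object $\Gamma$. Let $\overline\Gamma$ be the corresponding object for the quiver with potential with the frozen vertices deleted. All we need to know about it is that $K_0(\add\overline\Gamma)=\bZ^m$. The upper cluster algebra $\cA^+_{Q,F}$ consists of the rational functions which are Laurent polynomials in every cluster, frozen variables included. We write $\bZ\bP$ for the ring of Laurent polynomials in the frozen variables.

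\begin{theorem}[{\cite[Theorem 1.1]{P13}}]\label{theo:1}
The generic values of the cluster character define a canonical map
\[
I:K_0(\add\overline\Gamma)\longrightarrow\cA^+_{Q,F}.
\]
Its values are linearly independent over $\bZ\bP$ whenever the $n\times m$ exchange matrix of $(Q,F)$ has rank $m$. For the quivers with potential considered in \cite{GLS}, its image is the generic basis of the cluster algebra $\cA_Q$ constructed there.
\end{theorem}

The map $I$ is recalled in Definition \ref{defi:I}. The last assertion rests on a result about arbitrary finite-dimensional algebras.

\begin{theorem}[{\cite[Theorem 1.2]{P13}}]\label{theo:2}
For a finite-dimensional algebra $A$ given by a quiver with relations, there is a canonical map $\Psi$ from $K_0(\proj A)$ onto the set of strongly reduced components of the varieties of representations of $A$. We have $\Psi(\delta)=\Psi(\delta')$ exactly when the canonical decompositions of $\delta$ and $\delta'$ agree after their non-negative terms are removed.
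\end{theorem}

The first assertion rests on the behaviour of $I$ under a change of seed.

\begin{theorem}[{\cite[Theorem 1.3]{P13}}]\label{theo:3}
Let $I'$ be the map attached to the seed obtained by mutation at a non-frozen vertex $k$, and let $\mu_k$ be the mutation of indices. Then $I'\circ\mu_k=I$.
\end{theorem}

The original proof of Theorem \ref{theo:2} compares codimensions of orbits in spaces of presentations and in varieties of representations. H.~Derksen and J.~Fei \cite[Section 2]{DF} link these two spaces by an incidence variety, which they study through its tangent spaces and the orbits on both sides. G.~Bobi\'nski and J.~Schr\"oer \cite{BS} outline a simplified proof following their approach, and refine the theorem. We also borrow the variety of Derksen and Fei, but use only that its two projections are built from vector bundles of known rank. This gives a single formula, \eqref{eq:key}, from which existence and uniqueness in Theorem \ref{theo:2} are both read off. It needs no tangent spaces, no Voigt's lemma and no orbits of presentations.

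In \cite{P13}, frozen vertices are handled by Calabi--Yau reduction, sign-coherence and the mutation of canonical decompositions. We replace these by one observation: the frozen part of the index is the smallest one for which a certain $\Ext$-group vanishes (Lemma \ref{lemm:frozen}). Canonical decompositions then serve only to state Theorem \ref{theo:2} in its original form.

Three other ideas are taken from earlier work. Lemma \ref{lemm:cone} is a condensed form of an octahedral argument of \cite{P13}. Lemma \ref{lemm:count} is the count of submodules of H.~Derksen, J.~Weyman and A.~Zelevinsky \cite[Lemma 5.2]{DWZ2}, carried out with exchange triangles. It replaces the substitution formula which \cite{P13} imports from \cite{P11}. The argument for linear independence is that of C.~Fu and B.~Keller \cite{FK}. A different proof of mutation invariance, due to C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer \cite{GLFS}, realizes the mutation of representations by regular maps. It also covers infinite-dimensional Jacobian algebras, which we do not consider.

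Section \ref{sect:components} proves Theorem \ref{theo:2}. Section \ref{sect:generic} constructs $I$ and proves Theorem \ref{theo:3}; the facts on cluster categories and Euler characteristics that we assume are listed in section \ref{sect:background}. Theorem \ref{theo:1} is deduced in section \ref{sect:main}.

%---------------------------------------------------------------
\section{Injective presentations and strongly reduced components}\label{sect:components}

\subsection{Presentations and components}
Let $A$ be a finite-dimensional algebra over an algebraically closed field $\Bbbk$, given by a quiver with vertices $1,\dots,n$ and admissible relations. Modules are finite-dimensional right modules, and $D$ is the duality of vector spaces. Let $S_i$ be the simple modules and $J_i$ their injective envelopes. The Nakayama functor $\nu$ is an equivalence from projective to injective modules. We use it to identify both Grothendieck groups with $\bZ^n$, and we work with injectives. For $J$ injective,
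\[
\dim\Hom_A(M,J)=[J]\cdot\dimv M .
\]

A \emph{presentation} of $M$ is an exact sequence $0\to M\to J^0\to J^1$ with $J^0$ and $J^1$ injective. Its \emph{type} is $(J^0,J^1)$ and its \emph{class} is $[J^1]-[J^0]$. The presentations of $M$ are the direct sums of the minimal one, of an identity $J\to J$ and of a map $0\to J'$. In the minimal one, $J_i$ has multiplicity $\dim\Hom_A(S_i,M)$ in $J^0$ and $\dim\Ext^1_A(S_i,M)$ in $J^1$. We call its class $g(M)$. Thus the classes of the presentations of $M$ are the elements of $g(M)+\bN^n$.

The minimal presentation defines the inverse Auslander--Reiten translate by an exact sequence $\nu^{-1}J^0\to\nu^{-1}J^1\to\tau^{-1}M\to0$. Since $\Hom_A(\nu^{-1}J,M)=D\Hom_A(M,J)$, we obtain an exact sequence
\[
0\to\Hom_A(\tau^{-1}M,M)\to D\Hom_A(M,J^1)\to D\Hom_A(M,J^0)\to D\End_A(M)\to0,
\]
and hence the classical formula
\begin{equation}\label{eq:AR}
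\dim\Hom_A(\tau^{-1}M,M)=\dim\End_A(M)+g(M)\cdot\dimv M .
\end{equation}

Let $\rep_\bd(A)$ be the variety of representations with dimension vector $\bd$, acted on by $\GL_\bd=\prod_i\GL_{d_i}$. Varieties are reduced but may be reducible, ``component'' means irreducible component, and ``general'' means ``in a suitable dense open subset''.

Let $\cZ$ be a component of $\rep_\bd(A)$. The dimensions of $\End_A(M)$, $\Hom_A(S_i,M)$ and $\Ext^1_A(S_i,M)$ are computed from ranks of matrices depending regularly on $M$. They are therefore constant for general $M\in\cZ$. So are the type of the minimal presentation and its class, which we denote by $g(\cZ)$. The orbit of $M$ has dimension $\dim\GL_\bd-\dim\End_A(M)$. By \eqref{eq:AR}, for general $M\in\cZ$,
\begin{equation}\label{eq:defect}
\begin{split}
\Delta(\cZ)&:=\dim\Hom_A(\tau^{-1}M,M)-\codim_\cZ(\GL_\bd M)\\
&\phantom{:}=\dim\GL_\bd-\dim\cZ+g(\cZ)\cdot\bd .
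\end{split}
\end{equation}

\begin{definition}[\cite{GLS}]
The component $\cZ$ is \emph{strongly reduced} if $\Delta(\cZ)=0$. We put $\Null(\cZ)=\{\bv\in\bN^n\mid\bv\cdot\bd=0\}$.
\end{definition}

\subsection{The dimension formula}
Fix injective modules $J^0$ and $J^1$, and put $\delta=[J^1]-[J^0]$ and $H=\Hom_A(J^0,J^1)$. Let $H_\bd\subseteq H$ be the locally closed set of maps whose kernel has dimension vector $\bd$. Let $R_\bd\subseteq\rep_\bd(A)$ be the set of modules having a presentation of type $(J^0,J^1)$.

\begin{proposition}\label{prop:key}
There is a bijection between the components $C$ of $H_\bd$ and the components $\cZ$ of $\rep_\bd(A)$ meeting $R_\bd$, with the following properties.
\begin{enumerate}
\item The kernels of the general elements of $C$ are the general modules of $\cZ$. That is, each dense open subset of $\cZ$ contains, up to isomorphism, the kernel of a general element of $C$, and each dense open subset of $C$ contains a presentation of a general module of $\cZ$.
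\item We have $\delta-g(\cZ)\in\bN^n$, and
\begin{equation}\label{eq:key}
\dim H-\dim C=\Delta(\cZ)+\big(\delta-g(\cZ)\big)\cdot\bd .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Call a morphism $Y\to B$ a \emph{tower of rank $r$} if it is a composition of open immersions and of projections of vector bundles whose ranks add up to $r$. The components of $Y$ are then the non-empty preimages of the components of $B$. Each dominates the component below it, and has dimension larger by $r$. Indeed, this holds for open immersions and for vector bundles, and it passes to compositions. Recall also that a family of linear systems of constant rank, depending regularly on a point of a variety, has a vector bundle as its space of solutions.

Let $Y$ be the variety of triples $(M,\iota,f)$ such that $M\in\rep_\bd(A)$ and
\[
0\longrightarrow M\overset{\iota}{\longrightarrow}J^0\overset{f}{\longrightarrow}J^1
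\]
is an exact sequence of $A$-modules.

Over $f\in H_\bd$, a point of $Y$ amounts to a choice of isomorphisms $\iota_i:\Bbbk^{d_i}\to(\Ker f)_i$. The structure of $M$ is obtained by transport, and depends regularly on $(\iota,f)$. Hence $Y\to H_\bd$ is a surjective tower of rank $\dim\GL_\bd$.

Over $M\in\rep_\bd(A)$, we first choose $\iota$ in $\Hom_A(M,J^0)$, which has constant dimension $[J^0]\cdot\bd$. We impose the open condition that $\iota$ be injective. We then choose $f$ in the kernel of $\iota^*:H\to\Hom_A(M,J^1)$. This map is onto because $J^1$ is injective, so its kernel has constant dimension $\dim H-[J^1]\cdot\bd$. Finally, exactness is the open condition that $f$ have rank at least $\dim J^0-\dim M$. Hence $Y\to\rep_\bd(A)$ is a tower of rank $\dim H-\delta\cdot\bd$, with image $R_\bd$.

Match $C$ with $\cZ$ when they lie below the same component of $Y$. That component dominates both, which gives (1). In particular a general module of $\cZ$ has a presentation of class $\delta$, so $\delta-g(\cZ)\in\bN^n$. The dimension of that component is
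\[
\dim C+\dim\GL_\bd=\dim\cZ+\dim H-\delta\cdot\bd,
\]
which is \eqref{eq:key} in view of \eqref{eq:defect}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}
We first prove a form of the theorem in which the fibres of $\Psi$ are explicit. It corresponds to the formulation with decorated components in \cite{CLS}.

\begin{theorem}\label{theo:bijection}
Every $\delta\in\bZ^n$ can be written in exactly one way as
\[
\delta=g(\cZ)+\bv,\qquad\cZ\text{ strongly reduced},\quad\bv\in\Null(\cZ).
\]
Put $\Psi(\delta)=\cZ$. For any injectives with $[J^1]-[J^0]=\delta$, the kernels of the general maps $J^0\to J^1$ are the general modules of $\Psi(\delta)$.
\end{theorem}

\begin{proof}
For any component $\cZ$, apply \eqref{eq:key} to the type of the minimal presentation of a general module of $\cZ$. This gives $\Delta(\cZ)\geq0$. So both terms on the right of \eqref{eq:key} are always non-negative.

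Now take any type $(J^0,J^1)$ of class $\delta$. As $\bd$ varies, exactly one of the components $C$ of the sets $H_\bd$ is dense in the vector space $H$. By \eqref{eq:key}, exactly one component $\cZ$ therefore satisfies these three conditions: it contains a module with a presentation of type $(J^0,J^1)$, it is strongly reduced, and $\delta-g(\cZ)\in\Null(\cZ)$. This proves that $\delta$ has an expression as stated.

Suppose that $\delta$ has two such expressions, with components $\cZ$ and $\cZ'$. General modules of $\cZ$ and of $\cZ'$ then have presentations of class $\delta$. After adding identity maps, these presentations have the same type. Both components satisfy the three conditions for that type, so $\cZ=\cZ'$. The last assertion is now Proposition \ref{prop:key} (1).
\end{proof}

The map $\Psi$ is onto, since $\Psi(g(\cZ))=\cZ$ for $\cZ$ strongly reduced. It remains to translate the description of its fibres. Take $(J^0,J^1)$ of class $\delta=g(\cZ)+\bv$, without common summand. The \emph{canonical decomposition} of $\delta$ \cite{DF} is the list of classes of the indecomposable summands of a general map $J^0\to J^1$. A term is \emph{non-negative} if it lies in $\bN^n$.

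A general map has no identity summand. It is thus the direct sum of the minimal presentation of a general module $M$ of $\cZ$ and of $v_i$ copies of $0\to J_i$ for each $i$. The latter summands have non-negative classes. The summands of the minimal presentation do not, because their sources are non-zero and share no summand with their targets. Removing the non-negative terms therefore leaves the list of the $g(M')$, for $M'$ running through the indecomposable summands of $M$. This list depends only on $\cZ$. It also determines $\cZ$, because its sum is $g(\cZ)$. Theorem \ref{theo:2} follows.\qed

%---------------------------------------------------------------
\section{Generic cluster characters}\label{sect:generic}

\subsection{Background on cluster categories}\label{sect:background}
From now on $\Bbbk=\bC$. We write $\Hom$ for morphisms in $\cC$ and put $\Ext^1(X,Y)=\Hom(X,\Sigma Y)$. We use the following facts, from \cite{Amiot,IY,KR,KY}.

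The triangulated category $\cC$ is $\Hom$-finite and Krull--Schmidt. It is $2$-Calabi--Yau: $\Hom(X,\Sigma^2Y)\cong D\Hom(Y,X)$ functorially. Mutating $\Gamma$ along a sequence of non-frozen vertices gives a basic cluster-tilting object $T=T_1\oplus\dots\oplus T_n$; in particular $\Ext^1(T,T)=0$. The pair $(\cC,T)$ is equivalent to the cluster category of the mutated quiver with potential, with its canonical object. Let $x=(x_1,\dots,x_n)$ now denote the cluster of the seed reached by the same sequence. Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$ in the quiver of this seed, and put $[b]_+=\max(b,0)$.
\begin{enumerate}
\item[(a)] The algebra $A=\End(T)$ is the Jacobian algebra of the mutated quiver with potential. In particular its quiver has no loops.
\item[(b)] Every object $X$ is the cone of a morphism $U\to V$ in $\add T$. The \emph{index} $\ind_TX=[V]-[U]\in K_0(\add T)=\bZ^n$ depends only on $X$ \cite{Palu}.
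\item[(c)] The mutation $T'$ of $T$ at $k$ is obtained by replacing $T_k$ with an object $T'_k$. There are triangles
\[
T'_k\overset{\alpha}{\to}E\overset{\beta}{\to}T_k\to\Sigma T'_k,\qquad
T_k\overset{\alpha'}{\to}E'\overset{\beta'}{\to}T'_k\to\Sigma T_k,
\]
where $E=\bigoplus_jT_j^{[b_{jk}]_+}$ and $E'=\bigoplus_jT_j^{[b_{kj}]_+}$.
\end{enumerate}

We also use two properties of the Euler characteristic $\chi$ \cite[Section 4.1]{Dimca}. If $\pi:Y\to B$ is a morphism of complex varieties, then $B$ has a finite partition into locally closed subsets $S$ on each of which $\chi(\pi^{-1}(b))$ takes a constant value $\chi_S$. For any such partition, $\chi(Y)=\sum_S\chi(S)\chi_S$.

For an $A$-module $M$, let $\Gr_\be(M)$ be the variety of submodules with dimension vector $\be$, and let $\Phi_M(z)=\sum_\be\chi(\Gr_\be(M))z^\be$. This polynomial has constant term $1$, and its largest exponent is $\dimv M$. The \emph{cluster character} \cite{Palu} is
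\[
CC^T(X)=x^{\ind_TX}\,\Phi_{\Ext^1(T,X)}(\hat y_1,\dots,\hat y_n),\qquad\hat y_j=\prod_{i=1}^nx_i^{b_{ij}}.
\]

\subsection{Generic values and frozen vertices}
The varieties $\Gr_\be(M)$ are the fibres of a morphism to $\rep_\bd(A)$. Hence $\Phi_M$ takes a constant value $\Phi_\cZ$ for general $M$ in a component $\cZ$. For $\delta\in\bZ^n$, put
\[
G^T(\delta)=x^\delta\,\Phi_{\Psi(\delta)}(\hat y).
\]
Call an object $X$ \emph{typical} for $(T,\delta)$ if $\ind_TX=\delta$ and $\Phi_{\Ext^1(T,X)}=\Phi_{\Psi(\delta)}$. In that case $CC^T(X)=G^T(\delta)$, and $\Ext^1(T,X)$ has the same dimension vector as the modules of $\Psi(\delta)$.

\begin{lemma}\label{lemm:typical}
If $U,V\in\add T$ and $[V]-[U]=\delta$, then the cone of a general morphism $U\to V$ is typical for $(T,\delta)$.
\end{lemma}

\begin{proof}
If $X$ is the cone of $f:U\to V$, then
\[
0\to\Ext^1(T,X)\to\Hom(T,\Sigma^2U)\to\Hom(T,\Sigma^2V)
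\]
is exact, because $\Ext^1(T,V)=0$. On $\add T$ we have $\Hom(T,\Sigma^2-)\cong\nu\Hom(T,-)$, which is a linear equivalence onto the injective $A$-modules. For general $f$, the last map above is thus a general map of class $\delta$. Apply Theorem \ref{theo:bijection}.
\end{proof}

Let $T_F=T_{m+1}\oplus\dots\oplus T_n$. Call $\delta$ \emph{admissible} if the modules of $\Psi(\delta)$ vanish at the frozen vertices. Equivalently, $\Ext^1(T_F,X)=0$ for one, hence every, object $X$ typical for $(T,\delta)$.

For $f:U\to V$ in $\add T$ with cone $X$, write $f^*=\Hom(f,T_F)$. We have $\Coker f^*\cong\Ext^1(X,T_F)\cong D\Ext^1(T_F,X)$. Since surjectivity is an open condition, Lemma \ref{lemm:typical} gives
\begin{equation}\label{eq:admissible}
[V]-[U]\text{ is admissible}\iff f^*\text{ is onto for some }f:U\to V.
\end{equation}

A \emph{lift} of $\overline\delta\in\bZ^m$ is an element of $\bZ^n$ whose first $m$ coordinates form $\overline\delta$. Write $\overline\delta=[V]-[U]$ with $U,V\in\add(T_1\oplus\dots\oplus T_m)$. For $f:U\to V$, the top of the $\End(T_F)$-module $\Coker f^*$ is the cokernel of a map
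\[
\Hom(V,T_F)\longrightarrow\operatorname{top}\Hom(U,T_F)
\]
which depends linearly on $f$. So for general $f$, every simple module has its least possible multiplicity in this top. Let $R_0\in\add T_F$ be such that $\Hom(R_0,T_F)$ is the projective cover of $\Coker f^*$ for general $f$. Put
\[
\lambda(\overline\delta)=[V\oplus R_0]-[U].
\]

\begin{lemma}\label{lemm:frozen}
The admissible lifts of $\overline\delta$ are exactly the $\lambda(\overline\delta)+[R]$ with $R\in\add T_F$. Thus $\lambda(\overline\delta)$ is the smallest admissible lift, and depends only on $\overline\delta$.
\end{lemma}

\begin{proof}
Write a lift as $[V\oplus R]-[U\oplus R']$, where $R,R'\in\add T_F$ have no common summand. If it is admissible, then by \eqref{eq:admissible} the projection $U\oplus R'\to R'$ factors through $V\oplus R$. This makes $R'$ a summand of $V\oplus R$, so $R'=0$.

Suppose then that $R'=0$. By \eqref{eq:admissible}, the lift is admissible if and only if there are $f:U\to V$ and $h:U\to R$ such that $h^*$ induces a surjection $\Hom(R,T_F)\to\Coker f^*$. By projectivity and Yoneda's lemma, every homomorphism between these two modules is induced by some $h$. The condition is therefore that, for some $f$, the projective cover of $\Coker f^*$ be a summand of $\Hom(R,T_F)$. This holds exactly when $R_0$ is a summand of $R$.
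\end{proof}

\begin{definition}[\cite{P13}]\label{defi:I}
For $\overline\delta\in\bZ^m$, put $I^T(\overline\delta)=G^T(\lambda(\overline\delta))$, and let $I=I^\Gamma$.
\end{definition}

By Lemma \ref{lemm:typical}, $I(\overline\delta)$ is the value of the cluster character on the cone of a general morphism $U\to V\oplus R_0$. This is how the map is defined in \cite{P13}, where our $R_0$ is called $T_F$.

\subsection{Change of seed}
Let $k$ be non-frozen, and keep the notation of (c). Primes refer to the mutated seed, and $\widehat T=\bigoplus_{j\neq k}T_j$ is the common summand of $T$ and $T'$. The \emph{mutation of indices} $\mu_k:K_0(\add T)\to K_0(\add T')$ is given, for $\epsilon\in K_0(\add\widehat T)$, by
\[
\mu_k\big(\epsilon+r[T_k]\big)=
\begin{cases}
\epsilon+r\big([E]-[T'_k]\big)&\text{if }r\geq0,\\
\epsilon+r\big([E']-[T'_k]\big)&\text{if }r\leq0.
\end{cases}
\]
Exchanging $T$ and $T'$ exchanges $E$ and $E'$, and turns $\mu_k$ into its inverse. Since $\mu_k$ commutes with adding frozen classes, it induces a bijection of $\bZ^m$, also denoted by $\mu_k$.

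For the next two lemmas, let $\delta$ have $k$-th coordinate $r\geq0$, and let $\delta'=\mu_k(\delta)$. Choose $U,V_0\in\add\widehat T$ with $\delta=[V_0]-[U]+r[T_k]$, and put
\[
V=V_0\oplus T_k^r,\qquad V'=V_0\oplus E^r,\qquad L=(T'_k)^r.
\]
Then $\delta=[V]-[U]$ and $\delta'=[V']-[U\oplus L]$, and (c) gives a triangle
\[
L\overset{a}{\longrightarrow}V'\overset{b}{\longrightarrow}V\longrightarrow\Sigma L.
\]

\begin{lemma}\label{lemm:cone}
There is an object $X$, typical for both $(T,\delta)$ and $(T',\delta')$, which is the cone of a morphism $U\to V$ and also of a morphism $U\oplus L\to V'$.
\end{lemma}

\begin{proof}
We have $\Ext^1(U,L)=0$ because $U,L\in\add T'$, and $\Ext^1(V,V')=0$ because $V,V'\in\add T$. So the linear maps $b_*:\Hom(U,V')\to\Hom(U,V)$ and $a^*:\End(V')\to\Hom(L,V')$ are onto. It follows that the two morphisms
\[
(\gamma,u)\mapsto bu\in\Hom(U,V),\qquad(\gamma,u)\mapsto\gamma\circ(u,a)\in\Hom(U\oplus L,V'),
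\]
defined on the irreducible variety $\Aut(V')\times\Hom(U,V')$, are dominant. By Lemma \ref{lemm:typical}, for general $(\gamma,u)$ the cone of $bu$ is typical for $(T,\delta)$ and that of $\gamma\circ(u,a)$ is typical for $(T',\delta')$. These cones are isomorphic. Indeed, the octahedral axiom for the factorization $L\to U\oplus L\to V'$ of $a$ gives a triangle
\[
U\overset{bu}{\longrightarrow}V\longrightarrow\operatorname{cone}(u,a)\longrightarrow\Sigma U.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemm:count}
For $X$ as in Lemma \ref{lemm:cone}, we have $CC^T(X)=CC^{T'}(X)$.
\end{lemma}

\begin{proof}
Let $M$ be the contravariant functor $\Ext^1(-,X)$. The triangles of (c) give exact sequences
\begin{gather*}
\Hom(E,X)\to\Hom(T'_k,X)\to M(T_k)\xrightarrow{\beta^*}M(E)\xrightarrow{\alpha^*}M(T'_k),\\
\Hom(E',X)\to\Hom(T_k,X)\to M(T'_k)\xrightarrow{\beta'^*}M(E')\xrightarrow{\alpha'^*}M(T_k).
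\end{gather*}
Every non-invertible morphism $T_k\to T_j$ factors through $\alpha'$, and every non-invertible morphism $T_j\to T_k$ factors through $\beta$. For $j\neq k$ this follows from $\Ext^1(T',T')=0$, and the case $j=k$ reduces to that one because there is no loop at $k$. The same holds for $T'$, with $\alpha$ and $\beta'$.

In particular $\Ker\beta'^*$ is isomorphic to the part at $k$ of the top of the module $\Hom(T,X)$. This module is the cokernel of $\Hom(T,U)\to\Hom(T,V)$, and $T_k$ occurs $r$ times in $V$ and not in $U$. So $\dim\Ker\beta'^*=r$. Likewise $\Ker\beta^*=0$, since $\Hom(T',X)$ is a quotient of $\Hom(T',V')$ and $T'_k$ does not occur in $V'$.

We sort the submodules of $M(T)$ and of $M(T')$ by their restriction $N$ to $\add\widehat T$. Given a subfunctor $N$ of $M|_{\add\widehat T}$, put $e_j=\dim N(T_j)$ for $j\neq k$, and
\[
s=\dim N(E),\quad s'=\dim N(E'),\quad t=\dim\alpha^*N(E),\quad t'=\dim\alpha'^*N(E').
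\]
By the factorization property, the submodules of $M(T)$ restricting to $N$ correspond to the subspaces of $M(T_k)$ lying between the two terms of
\[
\alpha'^*N(E')\subseteq(\beta^*)^{-1}N(E).
\]
The inclusion holds because $\alpha'\beta$ is a morphism of $\add\widehat T$. By exactness, the two terms have dimensions $t'$ and $s-t$. In the same way, the submodules of $M(T')$ restricting to $N$ correspond to the subspaces lying between the terms of $\alpha^*N(E)\subseteq(\beta'^*)^{-1}N(E')$, of dimensions $t$ and $r+s'-t'$.

Put $y=\hat y_k=x^{[E]-[E']}$, so that $\hat y'_k=y^{-1}$. Partition the variety of all $N$ into locally closed subsets $S$ on which the $e_j$, $t$ and $t'$ are constant. The Euler characteristic of a Grassmannian is a binomial coefficient, so
\begin{align*}
CC^T(X)&=\sum_S\chi(S)\;x^\delta\prod_{j\neq k}\hat y_j^{e_j}\cdot y^{t'}(1+y)^{s-t-t'},\\
CC^{T'}(X)&=\sum_S\chi(S)\;(x')^{\delta'}\prod_{j\neq k}(\hat y'_j)^{e_j}\cdot y^{-t}(1+y^{-1})^{r+s'-t-t'}.
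\end{align*}
The exchange relation is $x_kx'_k=x^{[E]}+x^{[E']}$. Together with the mutation rule for quivers, it gives for $j\neq k$
\[
\hat y'_j/\hat y_j=(x_kx'_k)^{-b_{kj}}\,(x^{[E]})^{[b_{kj}]_+}\,(x^{[E']})^{-[-b_{kj}]_+}=y^{[b_{kj}]_+}(1+y)^{-b_{kj}}.
\]
Since $s=\sum_j[-b_{kj}]_+e_j$ and $s'=\sum_j[b_{kj}]_+e_j$, we get
\[
\prod_{j\neq k}(\hat y'_j)^{e_j}=y^{s'}(1+y)^{s-s'}\prod_{j\neq k}\hat y_j^{e_j}.
\]
The exchange relation also gives $(x')^{\delta'}=x^\delta y^r(1+y)^{-r}$. After these substitutions, the two sums agree term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:3}]
Let $\delta\in\bZ^n$. Either $\delta$ or $\mu_k(\delta)$ has non-negative $k$-th coordinate, so the two lemmas apply, possibly with $T$ and $T'$ exchanged. They give an object $X$ which is typical for both $(T,\delta)$ and $(T',\mu_k(\delta))$, and
\[
G^T(\delta)=CC^T(X)=CC^{T'}(X)=G^{T'}(\mu_k(\delta)).
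\]
Moreover, $\delta$ is admissible if and only if $\mu_k(\delta)$ is, since both conditions say that $\Ext^1(T_F,X)=0$.

Now $\mu_k$ maps the lifts of $\overline\delta$ onto those of $\mu_k(\overline\delta)$ by a translation. It therefore sends the smallest admissible lift to the smallest admissible lift. By Lemma \ref{lemm:frozen}, $\mu_k(\lambda(\overline\delta))=\lambda'(\mu_k(\overline\delta))$, and so $I^T(\overline\delta)=I^{T'}(\mu_k(\overline\delta))$.
\end{proof}

%---------------------------------------------------------------
\section{Proof of Theorem \ref{theo:1}}\label{sect:main}

By construction, the values of $I^T$ are Laurent polynomials in the cluster attached to $T$. By Theorem \ref{theo:3}, all the maps $I^T$ have the same image. Hence $I$ takes its values in $\cA^+_{Q,F}$.

From now on $T=\Gamma$. Suppose that the matrix $(b_{ij})_{i\leq n,\,j\leq m}$ has rank $m$. We can then grade the Laurent polynomials in $x$ by $\bQ$ so that $\hat y_1,\dots,\hat y_m$ all have degree $1$. Let $\overline\delta\in\bZ^m$, and let $\rho\in\bZ^n$ be supported on the frozen vertices. Since $\lambda(\overline\delta)$ is admissible, $\Phi_{\Psi(\lambda(\overline\delta))}$ involves only the first $m$ variables. Therefore
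\[
x^\rho I(\overline\delta)=x^{\lambda(\overline\delta)+\rho}+\text{terms of higher degree}.
\]
The exponent $\lambda(\overline\delta)+\rho$ determines $\overline\delta$ and $\rho$. Given a non-trivial $\bZ$-linear relation between the $x^\rho I(\overline\delta)$, choose among the elements which occur one whose lowest monomial has least degree. That monomial appears in none of the others, a contradiction. So the $I(\overline\delta)$ are linearly independent over $\bZ\bP$.

Finally, in the setting of \cite{GLS} there are no frozen vertices, and $A=\End(\Gamma)$ is the stable endomorphism algebra of a reachable cluster-tilting module in one of the categories $\cC_w$ of modules over a preprojective algebra. That paper uses left modules over $A^{\mathrm{op}}$. It attaches to a module $M$ the function $\psi_M=x^{g(M)}\Phi_M(\hat y)$, and to a component $\cZ$ the generic value $\psi_\cZ=x^{g(\cZ)}\Phi_\cZ(\hat y)$. The basis of $\cA_Q$ found in \cite[Theorem 5]{GLS} is
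\[
\{x^\bv\psi_\cZ\mid\cZ\text{ strongly reduced},\ \bv\in\Null(\cZ)\}.
\]
Without frozen vertices we have $I=G^\Gamma$, so for every such pair $(\cZ,\bv)$,
\[
I(g(\cZ)+\bv)=x^{g(\cZ)+\bv}\,\Phi_\cZ(\hat y)=x^\bv\psi_\cZ .
\]
By Theorem \ref{theo:bijection}, the vector $g(\cZ)+\bv$ runs exactly once through $\bZ^n$. The image of $I$ is therefore this basis.\qed

%---------------------------------------------------------------
\end{document}
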